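\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbf T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}

\begin{document}
\title{Strongly regular graphs and integral fusion schemes from the action of $\PGL(2,q)$ on the non-tangent lines of a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The actions of $\PGL(2,q)$ on the secant lines and on the exterior lines of a nonsingular conic in $\PG(2,q)$ afford two association schemes. For $q$ an even square, Hollmann and Xiang constructed fusions of these schemes, among them two families of strongly regular graphs. We determine all strongly regular graphs that arise as fusions, for every prime power $q\ge4$. Up to complements, they are the triangular graph, one graph on each set of lines for every field strictly between $\F_2$ and $\F_q$, and three graphs with $q=5$ or $9$.

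For odd $q\ne5,9$ we prove more: apart from the trivial and triangular schemes, there is no fusion with integral eigenvalues, whatever the number of classes. For even $q$ we extend the fusions of Hollmann and Xiang to arbitrary chains of subfields.
\end{abstract}

\section{Introduction}

Let $q\ge4$ be a prime power and let $\cO$ be a nonsingular conic in $\PG(2,q)$. Its stabilizer $G\cong\PGL(2,q)$ is generously transitive on the set $\cL_+$ of secant lines and on the set $\cL_-$ of exterior lines. The orbitals form the \emph{hyperbolic} scheme $\cH(q)$ and the \emph{elliptic} scheme $\cE(q)$. Hollmann and Xiang \cite{HX} described both by means of the cross-ratio. For $q$ an even square they obtained a 4-class fusion of $\cH(q)$, a 3-class fusion of $\cE(q)$, and from each of these a strongly regular graph. All these fusions have integral eigenvalues.

In this paper we ask which other fusions exist. We answer this for all $q$ when the fusion has two classes, that is, we find all $G$-invariant strongly regular graphs on $\cL_+$ and on $\cL_-$. For odd $q$ we answer it for any number of classes, provided that the eigenvalues are integers. We do not classify the fusions with irrational eigenvalues, nor, for even $q$, those with more than two classes.

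Earlier work is mainly concerned with constructions. The 4-class fusion was conjectured by de Caen and van Dam \cite{CD} and established in \cite{EEHX1,EEHX2,Ta2}. The 3-class fusion is isomorphic to the $Q$-polynomial scheme of Penttila and Williford \cite{PW}, by a theorem of Monzillo and Siciliano \cite{MS}. Fusions by field automorphisms are studied in \cite{HX2,MW}. For even $u$, Tanaka \cite{Ta1} showed that the schemes of $O(2m+1,u)$ on nonsingular hyperplanes are fusions of $\cH(u^m)$ and $\cE(u^m)$, with character tables controlled by those of $\cH(u)$ and $\cE(u)$. These schemes contain Wilbrink's graphs $NO^\pm_{2m+1}(u)$, see \cite[\S3.1.4]{BVM}. Strongly regular graphs with these actions of $G$, for even $q$, also occur in the recent work of Bailey, Nagy and Smaldore \cite[\S7]{BNS} on doubly transitive two-graphs. We know of no earlier classification for general $q$.

Section 2 fixes the notation. In Section 3 we express the eigenvalues of both schemes as Fourier transforms on two cyclic groups. This reduces the hyperbolic case to the elliptic one.

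In Sections 4 and 5, $q$ is even. Section 4 attaches fusions to every chain of subfields, which includes a short proof that the fusions of \cite{HX} exist. Section 5 shows that every strongly regular graph in $\cE(q)$ comes from a subfield.

In Section 6, $q$ is odd, and we show that $\cE(q)$ has no nontrivial fusion with integral eigenvalues unless $q=5$ or $9$. The complete list of strongly regular graphs is Theorem~\ref{main} in Section 7.

\section{Definitions and notation}

We write $q=p^r$ with $p$ prime, and $\e,\de$ denote signs $\pm1$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise, and $V^*=V\setminus\{0\}$.

\subsection{Fusions and strongly regular graphs}

A partition of the non-diagonal relations of a scheme defines a \emph{fusion} if $I$ and the adjacency matrices of the parts span an algebra. A fusion with one class is \emph{trivial}. A graph or a scheme is \emph{integral} if all its eigenvalues are integers. The \emph{restricted} eigenvalues of a regular graph are those on the orthogonal complement of the all-one vector. By an \emph{eigenspace} of a scheme we mean a maximal common eigenspace in this complement.

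A regular graph is \emph{strongly regular} if it has exactly two restricted eigenvalues, or equivalently, if it is a class of a 2-class scheme. A strongly regular graph on $v$ vertices is integral unless its valency is $(v-1)/2$, see \cite[\S1.1]{BVM}.

\subsection{The hyperbolic and elliptic schemes}

We recall the description in \cite[Sections 4 and 5]{HX}. We have $|\cL_\e|=q(q+\e)/2$. The pairs of secants meeting on $\cO$ form one relation of $\cH(q)$, the triangular graph $T(q+1)$. The other non-diagonal relations of both schemes are indexed by a set $X$, as follows.

Let $q$ be even. Let $\psi$ be the canonical additive character of $\F_q$, and let $\T_0=\T_0(q)$ be its kernel. The set $\cL_\e$ consists of the lines $(1,\alpha,\beta)^\perp$ with $\psi(\alpha\beta)=\e$. The relation of two lines is given by
\[\hat\rho=(\alpha\beta'+\alpha'\beta)^2+(\alpha+\alpha')(\beta+\beta')\in X:=\T_0^*,\]
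while $\hat\rho=0$ on $T(q+1)$.

Let $q$ be odd, and let $\eta$ be the quadratic character of $\F_q$. Then $G$ acts as $\mathrm{SO}(3,q)$ on the coordinate vectors of lines. Given $\e$, scale the invariant form so that the lines in $\cL_\e$ are the pairs $\pm w$ with $\langle w,w\rangle=1$. The relation of two lines is given by $\pm\langle w,w'\rangle\in X:=\F_q\setminus\{\pm1\}$.

Throughout, $S$ is a subset of $X$ with $S=-S$, and $\Gamma_\e(S)$ is the union of the corresponding relations on $\cL_\e$. Its valency is $(q-\e)s/2$, where $s=2|S|$ for even $q$ and $s=|S|$ for odd $q$. Every $G$-invariant graph on $\cL_\e$ is some $\Gamma_\e(S)$ or its complement.

\subsection{Characters}

Fix a prime $\mathfrak p$ above $p$ in the field of $(q^2-1)$-th roots of unity. Let $\omega$ be the Teichm\"uller character of $\F_{q^2}^*$, so that $\omega(\la)\equiv\la\pmod{\mathfrak p}$. Let $\mu_h$ be the subgroup of order $h$ of $\F_{q^2}^*$, and put $U_\de=\mu_{q-\de}$. For $\la\in U_\de$, let $g_\la\in G$ be an element with eigenvalue ratio $\la$ in a torus of order $q-\de$.

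The nonlinear irreducible characters of $G$ can be labelled $\pi_{\de,j}=\pi_{\de,-j}$, with $j$ taken modulo $q-\de$, see \cite[\S5.2]{FH}. The degree is $q+\de$ if $2j\not\equiv0$. The Steinberg character $\St=\pi_{+,0}=\pi_{-,0}$ has degree $q$, and for odd $q$ so has its twist $\St'=\pi_{+,(q-1)/2}=\pi_{-,(q+1)/2}$. Each nonlinear $\pi$ satisfies
\begin{equation}\label{char}
\pi(g_\la)=\de\sum_{j:\ \pi_{\de,j}=\pi}\omega(\la)^j\qquad(\la\in U_\de,\ \la\ne1).
\end{equation}
For even $q$, let $J_+$ be the set of all residues modulo $q-1$, and let $J_-=\emptyset$. For odd $q$, let $J_+$ consist of the even residues modulo $q-1$, and $J_-$ of the odd residues modulo $q+1$. Put $\Pi=\{\pi_{\de,j}\mid\de=\pm1,\ j\in J_\de\}$.

\section{The eigenvalues of the two schemes}

The character tables of the schemes are known, see \cite{Kw,Ta1,Ta2}. We derive them in the form that we need, using Higman's method of counting the vertices that are adjacent to their image under an automorphism (see \cite{Ca}).

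\begin{lem}
The permutation character of $G$ is $1+\sum_{\pi\in\Pi}\pi$ on $\cL_+$, and the same sum without $\St$ on $\cL_-$.
\end{lem}
\begin{proof}
The character is multiplicity-free by generous transitivity. It has no nontrivial linear constituent, since a line stabilizer contains a full torus. For $\la\in U_\de\setminus\{1\}$, the element $g_\la$ fixes $[\e=\de]+[\la=-1](q-\de)/2$ lines of $\cL_\e$. By (\ref{char}), these numbers determine the set of $j$ for which $\pi_{\de,j}$ occurs, except when $q$ is even and $\de=\e$. In that case the set is empty or full, and the other torus decides which, by showing whether $\St$ occurs. The result is as stated.
\end{proof}

Let $\la\in U_\de\setminus\{1\}$, where $\de=1$ if $q$ is even. Put $t=t(\la)=1/(1+\la)$ for even $q$, and $y=y(\la)=(\la+\la^{-1})/2$ for odd $q$. Define
\[W(\la)=\begin{cases}\sum_{c\in S}\psi(ct^2),&\text{if $q$ is even;}\\
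\eta(1-y)\sum_{x\in S}\eta(x-y),&\text{if $q$ is odd.}\end{cases}\]

\begin{teor}\label{eig}
There is a function $E=E^S$ on $\Pi$, independent of $\e$, such that $\Gamma_\e(S)$ has eigenvalue $\e E(\pi)$ on each nontrivial constituent $\pi$. It satisfies $E(\St)=-s$ and
\begin{equation}\label{fourier}
\frac1{|J_\de|}\sum_{j\in J_\de}E(\pi_{\de,j})\,\omega(\la)^j=W(\la).
\end{equation}
\end{teor}
\begin{proof}
Let $M$ be the adjacency matrix of $\Gamma_\e(S)$ and $\theta(\pi)$ its eigenvalue on $\pi$. If $\e=1$, a point of $\cO$ lies on $s$ neighbours of a secant that misses it, and on no neighbour of a secant through it. Hence $\theta(\St)=-s$. If $\e=-1$, we define $\theta(\St)=s$. The number $\nu(\la)$ of lines adjacent to their image under $g_\la$ is the trace of $Mg_\la$. By (\ref{char}), for each choice of $\e$ and $\de$,
\[\nu(\la)=(q-\de)s/2+\de\sum_{j\in J_\de}\theta(\pi_{\de,j})\,\omega(\la)^j .\]

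We now count directly. For even $q$, take $g_\la:(1,\alpha,\beta)\mapsto(1,\la\alpha,\beta/\la)$. A line and its image have $\hat\rho=z^2+z$, where $z=\alpha\beta(\la+\la^{-1})$. Since $\alpha\beta=z(t^2+t)$, the line has type $\psi(\hat\rho\, t^2)$. So each $c\in S$ contributes $(q-1)(1+\e\psi(ct^2))$ lines.

For odd $q$, write $w=w_0+w_1$, with $w_0$ on the axis of the rotation $g_\la$ and $w_1$ in the perpendicular plane. Then $\langle w,w\rangle=1$ and $\langle w,g_\la w\rangle=x$ if and only if
\[\langle w_0,w_0\rangle=(x-y)/(1-y),\qquad \langle w_1,w_1\rangle=(1-x)/(1-y).\]
The nonzero norms on the axis are squares precisely when $\de=\e$, and the plane has $q-\de$ vectors of each nonzero norm. So each $x\in S$ contributes $(q-\de)(1+\e\de\eta(1-y)\eta(x-y))$ vectors, and each line is counted twice.

In both cases $\nu(\la)=(q-\de)s/2+\e\de|J_\de|W(\la)$, so $E=\e\theta$ satisfies (\ref{fourier}). These equations determine $j\mapsto E(\pi_{\de,j})$, extended by zero outside $J_\de$, up to an additive constant. The constant is fixed by the zeros for odd $q$, and by $E(\St)=-s$ for even $q$. Hence $E$ does not depend on $\e$.
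\end{proof}

\begin{cor}\label{red}
(i) The graph $\Gamma_+(S)$ is strongly regular if and only if either $S=X$, or $\Gamma_-(S)$ is strongly regular and has $s$ as a restricted eigenvalue.

(ii) Let a fusion of $\cH(q)$ consist of $\Gamma_+(S_1),\dots,\Gamma_+(S_d)$ and a class containing $T(q+1)$. Then $S_1,\dots,S_d$ and $X\setminus\bigcup S_i$ (if nonempty) define a fusion of $\cE(q)$, which is integral if the given fusion is.

(iii) If $\Gamma_-(S)$ is strongly regular, then it is integral.
\end{cor}
\begin{proof}
Part (i) is immediate. In (ii), the functions $1,E^{S_1},\dots,E^{S_d}$ span an algebra on $\Pi$, and hence on $\Pi\setminus\{\St\}$. For (iii), note that $|X|$ is odd, so the graph and its complement have different valencies.
\end{proof}

We exploit integrality through the following standard Galois argument.

\begin{lem}\label{gal}
Let $n\mid q^2-1$ and $E:\Z/n\Z\to\Q$. Suppose that $\phi(z)=\frac1n\sum_jE(j)\omega(z)^j$ is an integer for all $z\in\mu_n\setminus\{1\}$. Then there are $\gamma_h\in\Q$, with $\gamma_h\in h\Z$ for $h>1$, such that
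\[E(j)=\sum_{h\mid n}\gamma_h[h\mid j],\qquad \phi(z)=\sum_{h\mid n}\frac{\gamma_h}h[z\in\mu_h].\]
\end{lem}
\begin{proof}
Since $\phi$ is rational, $\phi(z^m)=\phi(z)$ whenever $\gcd(m,n)=1$. So $E(j)$ depends only on $\gcd(j,n)$, which gives both expansions. Evaluating $\phi$ at elements of order $h$, in decreasing order of $h$, shows that $\gamma_h/h\in\Z$ for $h>1$.
\end{proof}

\section{Fusion schemes from chains of subfields}

\emph{In this section and the next, $q$ is even.} We write $E(j)=E(\pi_{+,j})$. Let $A$ be the additive group $\F_q/\F_2$. Its characters are $t\mapsto\psi(ct^2)$ with $c\in\T_0$. The map $\la\mapsto t(\la)$ identifies the pairs $\{\la,\la^{-1}\}$ in $\F_q\setminus\{0,1\}$ with the elements of $A^*$.

For a subfield $\F_u$ with $u>2$, let $V_u\subset\T_0$ be the kernel of the trace $\Tr_{q/u}$. If $\F_{u^2}\subseteq\F_q$, let $V_u'=\{c\mid\Tr_{q/u^2}(c)\in\T_0(u)\}$, so that $V_u\supset V_u'\supset V_{u^2}$.

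\begin{lem}\label{sub}
Let $V=V_u$ and $D=\{u-1\}$, or let $V=V'_u$ and $D=\{u-1,u+1\}$. For $S=V^*$ and $j\not\equiv0$ we have
\[E(j)=1-q/u+|V|\sum_{h\in D}h\,[h\mid j].\]
\end{lem}
\begin{proof}
The character $c\mapsto\psi(ct^2)$ is trivial on $V_u$ if and only if $t^u=t$, that is, $\la\in\mu_{u-1}$. It is trivial on $V_u'$ if and only if $t^u\in\{t,t+1\}$, that is, $\la\in\mu_{u-1}\cup\mu_{u+1}$. So $W(\la)=-1+|V|\sum_{h\in D}[\la\in\mu_h]$. Now invert (\ref{fourier}), using $E(0)=2-2|V|$.
\end{proof}

\begin{teor}\label{tower}
Let $\F_{u_1}\subset\dots\subset\F_{u_l}=\F_q$ be distinct subfields with $u_1>2$. Take the chain $\T_0\supset V_{u_1}\supset\dots\supset V_{u_l}=\{0\}$ or, if $u_1=u^2$ with $u>2$, the longer chain
\[\T_0\supset V_u\supset V_u'\supset V_{u_1}\supset\dots\supset V_{u_l}=\{0\}.\]
Let $S_1,\dots,S_d$ be its successive differences, so that $d=l$ or $d=l+2$. Then the $\Gamma_-(S_i)$ form an integral $d$-class fusion of $\cE(q)$. Together with $T(q+1)$, the $\Gamma_+(S_i)$ form an integral $(d+1)$-class fusion of $\cH(q)$.
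\end{teor}
\begin{proof}
Let $D$ consist of $1$, the numbers $u_i-1$ with $i<l$, and, for the longer chain, $u\pm1$. Then $|D|=d$, and $D\cup\{q-1\}$ is closed under least common multiples. So the functions $[h\mid j]$, $h\in D$, span an algebra on the nonzero residues $j$.

Consider the matrices in the Bose--Mesner algebra whose eigenvalue on $\pi_{+,j}$, as a function of $j\not\equiv0$, lies in this span. They form an algebra, of dimension at most $d+1$ for $\cE(q)$ and at most $d+2$ for $\cH(q)$. By Lemma~\ref{sub} it contains $I$ and the adjacency matrices of all the stated classes. These are linearly independent, so they span it.
\end{proof}

\noindent\textbf{Remark:} The longer chain with $l=1$ gives the schemes of \cite[Theorem 7.2]{HX}. The passage from a subfield to $\F_q$ is in essence the controlling property found by Tanaka \cite{Ta1}.

\medskip
For a subfield $\F_u$ with $2<u<q$, let $\cN_\e(q,u)$ be the graph on $\cL_\e$ in which distinct lines are adjacent when $\Tr_{q/u}(\hat\rho)=0$. Its valency is $(q-\e)(q/u+\e)$. It is Wilbrink's graph $NO^\e_{2m+1}(u)$ with $q=u^m$, although we will not use this.

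\begin{cor}\label{exist}
Both graphs $\cN_\e(q,u)$ are strongly regular, and $\Gamma_+(V_u^*)$ is not.
\end{cor}
\begin{proof}
The restricted eigenvalues of $\cN_-(q,u)=\Gamma_-(V_u^*)$ are $q/u-1$ and $2q/u-q-1$. Neither equals $s=2q/u-2$. The complement has the eigenvalue $q-2q/u$, which is the value of $s$ for $X\setminus V_u$. Since $\cN_+(q,u)$ is the complement of $\Gamma_+(X\setminus V_u)$, Corollary~\ref{red}(i) applies.
\end{proof}

\section{Strongly regular graphs in even characteristic}

The goal of this section is the following converse.

\begin{teor}\label{even}
Let $q$ be even. If $\Gamma_-(S)$ is strongly regular, then $S$ or $X\setminus S$ equals $V_u^*$ for a subfield $\F_u$ with $2<u<q$.
\end{teor}

The proof takes four lemmas. Assume that $\Gamma_-(S)$ is strongly regular, and put $n=q-1$. For $j\not\equiv0\pmod n$ write $E(j)=E_0+\Delta F(j)$, where $E_0,\Delta\in\Z$ and $F$ takes exactly the values $0$ and $1$. By Lemma~\ref{gal},
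\[F(j)=\sum_{h\mid n,\ h<n}\beta_h[h\mid j]\qquad(j\not\equiv0),\]
with integers $\beta_h$ such that $h\mid\Delta\beta_h$. Let $o$ be the least common multiple of those $h$ with $\beta_h\ne0$. Let $\cA=\{h\mid 1<h<n,\ \beta_h\text{ odd}\}$. Then
\begin{equation}\label{par}
F(j)\equiv F(1)+\sum_{h\in\cA}[h\mid j]\pmod 2\qquad(j\not\equiv0),
\end{equation}
so $\cA$ is nonempty.

\begin{lem}
The number $D=\Delta/o$ is an integer.
\end{lem}
\begin{proof}
Let $\ell^i>1$ be a power of a prime $\ell$ that exactly divides $o$. Take $h$ minimal with $\ell^i\mid h$ and $\beta_h\neq0$. Then $\beta_h=F(h)-F(h/\ell)=\pm1$, so $h\mid\Delta$.
\end{proof}

If $o<n$, we interchange the two eigenvalues if necessary so that $F(o)=0$. In all cases we put $F(0)=0$, and then $F$ has period $o$. For $\la\in\F_q^*$ define
\[f(\la)=\frac on\sum_{j\bmod n}F(j)\omega(\la)^j=\sum_{h\mid o}\frac oh\,\beta_h[\la\in\mu_h].\]
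Here, if $o=n$, the integer $\beta_n$ is determined by $F(0)=0$. By (\ref{fourier}) there is an integer $C$ with $W(\la)=Df(\la)+C$ for all $\la\ne1$. We regard $f$ as a function on $A^*$ and put
\[\hat f(c)=\sum_{t\in A^*}f(t)\psi(ct^2)\qquad(c\in\T_0).\]
For $i=0,1$, let $\sigma_i$ be the number of $j$ with $0<j<o$ and $F(j)=i$.

\begin{lem}\label{two}
On $\T_0^*$ the function $\hat f$ takes two values, with level sets $S$ and $X\setminus S$. They differ by a divisor $2^k$ of $q/2$, and both are congruent to $\hat f(0)$ modulo $2^k$. The number $K=2^{k+1}$ satisfies $K^2>8\sigma_0\sigma_1$.
\end{lem}
\begin{proof}
Fourier inversion on $A$ gives
\[(q/2)[c\in S]=D\hat f(c)+|S|-C+(q/2)C[c=0].\]
As $\hat f$ is integer-valued, the first two claims follow, with $2^k=q/(2|D|)$.

On $\F_q^*$ we have $\sum f=0$, $\sum f^2=o\sigma_1$ and $f(1)=\sigma_1$. So the sum of the squared deviations of $f$ from its mean on $A^*$ is
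\[\frac12\Bigl(\sigma_1(o-\sigma_1)-\frac{\sigma_1^2}{n-1}\Bigr)\ge\frac{\sigma_1(o-\sigma_1-1)}2=\frac{\sigma_0\sigma_1}2 .\]
By Parseval's identity, this sum is $2/q$ times the corresponding sum for $\hat f$ on $\T_0^*$. Since $\hat f$ takes two values at distance $2^k$, it is therefore less than $4^k/4$.
\end{proof}

The next lemma turns this congruence into a congruence between divisors. The treatment of rational functions in its proof is borrowed from Iwasawa theory, compare \cite{Si}.

\begin{lem}\label{pair}
For every $h\in\cA$ there is $h'\in\cA\cup\{1\}$ with $h'\ne h$ and $h\equiv\pm h'\pmod K$.
\end{lem}
\begin{proof}
We may assume $K\ge8$, since otherwise $h'=1$ will do. For $1\le i<k$ and $c_1,\dots,c_i\in\T_0$, the number $\sum_tf(t)\prod_\nu(1-\psi(c_\nu t^2))$ is an alternating sum of values of $\hat f$, so it is divisible by $2^k$. Dividing by $2^i$, we see that $\sum_tf(t)L_1(t)\cdots L_i(t)=0$ for all additive maps $L_\nu:A\to\F_2$, and hence for all additive maps $A\to\F_q$. The maps $t\mapsto(t^2+t)^{2^\nu}$ are additive, so
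\begin{equation}\label{mom}
\sum_{t\in A^*}f(t)(t^2+t)^m=0\quad\text{in }\F_q\qquad(1\le m\le2^k-2).
\end{equation}

Let $Z$ be an indeterminate. The \emph{order} of a rational function will mean its order at $Z=1$. For odd $a$ put $\xi_a=1/(1+Z^a)\in\F_2(Z)$. Then $\xi_{-a}=1+\xi_a$, and
\begin{equation}\label{ord}
\xi_a+\xi_b\text{ has order }2^\nu-2\text{ if $2^\nu$ exactly divides }a-b.
\end{equation}
Put $Y=Z+Z^{-1}$, which has order 2. Since $t^2+t=1/(\la+\la^{-1})$,
\[\sum_{m\ge1}(t^2+t)^mY^m=\frac Y{\la+\la^{-1}+Y}=1+\frac Z{Z+\la}+\frac Z{Z+\la^{-1}}.\]
Summing over the pairs $\{\la,\la^{-1}\}$ in $\mu_h\setminus\{1\}$ gives $(h-1)/2+\xi_h+\xi_1=\xi_{h^*}+\xi_1$, where $h^*=\pm h\equiv1\pmod4$. So by (\ref{mom}),
\begin{equation}\label{van}
\sum_{h\in\cA}(\xi_{h^*}+\xi_1)\text{ has order at least }K-2 .
\end{equation}
A possible term with $h=n$ has been dropped, as (\ref{ord}) allows, since $n^*\equiv1\pmod K$.

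Let $\tau$ be the substitution $Z\mapsto Z^5$. It preserves the leading term at $Z=1$ of every nonzero element of $\F_2(Z)$, so $\tau-1$ strictly increases orders. By (\ref{ord}), the function $(\tau-1)^{K/4}\xi_1=(\tau^{K/4}-1)\xi_1$ has order exactly $K-2$. Hence the functions $(\tau-1)^i\xi_1$ with $0\le i<K/4$ have distinct orders, all less than $K-2$. It follows that the $\xi_{5^i}$ with $0\le i<K/4$ are linearly independent modulo functions of order at least $K-2$.

These $5^i$ represent all classes modulo $K$ that are $1$ modulo $4$. By (\ref{ord}) and (\ref{van}), every such class other than that of $1$ contains an even number of the $h^*$ with $h\in\cA$.
\end{proof}

\begin{lem}\label{one}
The set $\cA$ has exactly one element.
\end{lem}
\begin{proof}
Put $x=2o/K$. If $h<h'$ are divisors of $o$ with $h\equiv\pm h'\pmod K$, then also $o/h\equiv\pm o/h'$. Hence $K<2h'$ and $K<2o/h$, that is, $o/h'<x$ and $h<x$. So by Lemma~\ref{pair}, every $h\in\cA$ satisfies $h<x$ or $o/h<x$.

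Suppose that $|\cA|\ge2$. By Lemma~\ref{pair}, some two elements of $\cA$ are congruent up to sign. So $h_1=\min\cA$ satisfies $3\le h_1<x$. Write $o=o'o''$, where $o'$ is composed of the primes less than $x$ and $o''$ of the other primes. Then $h_1\mid o'$, and every $h\in\cA$ divides $o'$ or is a multiple of $o''$.

For $d\in\{1,h_1\}$, consider the residues $j$ modulo $o$ with $\gcd(j,o')=d$ and, if $o''>1$, with $o''\nmid j$. They are nonzero, because $h_1<o$. An element of $\cA$ divides such a $j$ if and only if it divides $d$. So $F(j)=F(d)$ by (\ref{par}). The number of these $j$ is $o/d$ times a product of factors $1-1/m$, where $m$ runs over the primes dividing $o'/d$ and, if $o''>1$, over $o''$. This number is at least
\[\frac od\prod_{m=3}^{\lceil x\rceil}\Bigl(1-\frac1m\Bigr)>\frac{2o}{x(x+1)}.\]
As $F(h_1)\neq F(1)$, both $\sigma_0$ and $\sigma_1$ exceed this bound. The larger of them is at least $(o-1)/2$. So Lemma~\ref{two} gives
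\[\frac{4o^2}{x^2}=K^2>\frac{8o(o-1)}{x(x+1)},\qquad\text{that is,}\qquad 1+\frac1x>2-\frac2o .\]
This is impossible, since $x>3$ and $o\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
By Lemmas~\ref{pair} and \ref{one}, $\cA=\{h\}$ with $h\equiv\pm1\pmod K$. By (\ref{par}) and our normalization, $o=h$ and $F(j)=1-[h\mid j]$. So $-f$ is the indicator function of the set $T\subset A^*$ that corresponds to $\mu_h\setminus\{1\}$. We have $|T|=(h-1)/2\equiv0$ or $-1\pmod{2^k}$, and $0<|T|<q/6$.

By Lemma~\ref{two}, the Cayley graph of $A$ with respect to $T$ has two restricted eigenvalues $\theta$ and $\theta-2^k$, both congruent to $|T|$ modulo $2^k$. The graph is neither empty nor complete, so $\theta\ge0$ and $\theta-2^k\le-1$. Hence $\theta=0$ or $\theta-2^k=-1$. Thus the complement or the graph itself has least eigenvalue $-1$, and is a disjoint union of cliques.

In the first case $A\setminus T$ is a proper subgroup of $A$, contrary to $|T|<q/6$. So $T\cup\{0\}$ is a subgroup, and $u=h+1$ is a power of 2. Since $u-1\mid q-1$, the field $\F_u$ is a subfield of $\F_q$, and $T\cup\{0\}=\F_u/\F_2$. Then $\hat f(c)=1-(u/2)[c\in V_u]$, and $S$ is a level set of this function.
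\end{proof}

\section{Integral fusions in odd characteristic}

\emph{In this section $q$ is odd and $q\ge7$.} We put $a=(q-1)/2$ and $b=(q+1)/2$, and we prove the following.

\begin{teor}\label{odd}
Let $q\ge7$ be odd, $q\neq9$. Then $\cE(q)$ has no nontrivial integral fusion, and the only nontrivial integral fusion of $\cH(q)$ is the triangular scheme. If $q$ is not a square, then no graph $\Gamma_\e(S)$ with $S\ne\emptyset,X$ is integral.
\end{teor}

By Theorem~\ref{eig} and Corollary~\ref{red}(ii), it suffices to treat $\cE(q)$.

\subsection{Order functions}

For $f:\F_q\to\Q$ put $\hat f(x)=\sum_y\eta(y-x)f(y)$. Applying this transform twice gives $\eta(-1)(qf-\sum_yf(y))$.

Every element of $\F_q$ is $y(\la)$ for some $\la\in U_+\cup U_-$, which is unique up to inversion. We call $f$ an \emph{order function} if $f(y(\la))$ depends only on the order of $\la$. For $h\mid q\pm1$, let $N_h(y)$ be the number of $\la\in\mu_h$ with $y(\la)=y$. The $N_h$ form a basis for the order functions with values in the ring $\Z_{(p)}$ of $p$-integral rationals.

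Let $\eta_\de$ be the quadratic character of $U_\de$. For $\la\in U_\de$ we have $2y\pm2=(\la^{1/2}\pm\la^{-1/2})^2$, and so
\begin{equation}\label{eta}
\eta(2y+2)=\eta_\de(\la)\quad(\la\ne-1),\qquad\eta(2y-2)=\de\eta_\de(\la)\quad(\la\ne1).
\end{equation}
Hence $\eta(y\pm1)$ are order functions, and
\begin{equation}\label{big}
N_{q-\de}=1+\de\eta(y^2-1),\qquad 2N_{(q-\de)/2}=N_{q-\de}+\eta(2y+2)+\de\eta(2y-2).
\end{equation}

\begin{lem}\label{both}
If $\Gamma_-(S)$ is integral, then the indicator function $1_S$ and its transform $\hat1_S$ are both order functions.
\end{lem}
\begin{proof}
By (\ref{fourier}) and Lemma~\ref{gal}, $W(\la)=\eta(1-y)\hat1_S(y)$ depends only on the order of $\la$. So $\hat1_S$ is an order function. Moreover, $\hat1_S(y)\equiv|S|-1_S(y)\pmod2$.
\end{proof}

Let $K=p^k$ with $1\le k\le r$. We say that $f:\F_q\to\Z_{(p)}$ has \emph{level} $K$ if $\hat f$ is constant modulo $K$. Let $P_i\in\F_p[y]$ be the polynomial of degree $|i|$ with $P_i(y(\la))=\la^i+\la^{-i}$, and put
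\[B_f(i)=\sum_yf(y)P_i(y)\in\F_q .\]
Thus $B_f(-i)=B_f(i)$ and $B_{N_h}(i)=2h[h\mid i]$.

An integer $i$ with $|i|\le a$ has a unique expansion
\[i=i'+\sum_{\nu=k}^{r-1}i_\nu p^\nu,\qquad|i'|<K/2,\quad|i_\nu|<p/2 .\]
Put $\|i\|=|i'|+\sum|i_\nu|p^\nu\le a$. The \emph{partners} of $i$ are the integers $i^*\neq i$ obtained by changing the signs of some of the digits $i_\nu$. They satisfy $i^*\equiv i\pmod{2K}$ and $0<|i^*|<3|i|$. There are none if $|i|<K/2$. If $K/2<i<3K/2$, the only partner is $i-2K$.

As is usual for two-weight problems (see for example \cite{SW}), we use Stickelberger's theorem \cite[Chapter 11]{BEW}. We need the following form. If $i,j>0$ and $i+j<q-1$, then the $\mathfrak p$-adic valuation of the Jacobi sum $J(\omega^{-i},\omega^{-j})$ over $\F_q$ is the number of carries in the base $p$ addition of $i$ and $j$.

\begin{lem}\label{cube}
If $f$ has level $K$ and $\|i\|<a$, then $B_f(i)+\sum B_f(i^*)=0$, where the sum is over the partners of $i$.
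\end{lem}
\begin{proof}
Let $m=m'+\sum_{\nu\ge k}m_\nu p^\nu<a$, with $0\le m'<K/2$ and $0\le m_\nu<p/2$. We claim that $\sum_yf(y)y^m=0$ in $\F_q$.

The character $\chi=\omega^{-(a-m)}$ of $\F_q^*$ is nontrivial, so $K$ divides $\sum_x\chi(x)\hat f(x)$. For $m=0$ this sum is $\eta(-1)(qf(0)-\sum_yf(y))$, and the claim follows. For $m>0$ it is $J(\chi,\eta)\sum_yf(y)\omega(y)^m$, where $\eta=\omega^{-a}$. In the addition of $a-m$ and $a$, the parts below $K$ add up to less than $K$, and each pair of higher digits adds up to less than $p$. So there are at most $k-1$ carries, and the claim follows again.

All monomials of $P_{i'}\prod_\nu P_{i_\nu}^{\,p^\nu}$ have exponents $m$ of the above form. This product equals $P_i+\sum P_{i^*}$ times a power of 2, which proves the lemma.
\end{proof}

\begin{lem}\label{div}
Let $K<q$, and let $q-\de=he$ with $0<h<a$, so that $e\ge3$.

(i) If $\|h\|=a$, then $e\le5$ and $e\equiv\pm2\pmod K$. In particular, $K\le7$.

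(ii) Let $\varsigma ch'$ be a partner of $h$, where $\varsigma=\pm1$, $c,h'>0$ and $q-\de'=h'e'$ for a sign $\de'$. Then $ce-\varsigma\de\de'e'$ is a nonzero multiple of $K$.
\end{lem}
\begin{proof}
(i) All terms in the expansion of $h$ have maximal absolute value. Hence $h\ge((p-2)q/p+1)/2>(q+1)/6$ and $2h\equiv\pm1\pmod K$. Now use $he\equiv-\de\pmod K$.

(ii) Multiplying $h\equiv\varsigma ch'\pmod K$ by $ee'$ gives the divisibility. If the number were zero, then $e\ge3$ would divide both $q-\de$ and $q-\de'$. Then $\de=\de'$, $\varsigma=1$ and $ch'=h$, which is not a partner of $h$.
\end{proof}

\begin{lem}\label{high}
Let $f$ be an order function of level $K$, where $K^2>q$. Then modulo $p$, the function $f$ is a linear combination of $1$, $\eta(y-1)$ and $\eta(y+1)$.
\end{lem}
\begin{proof}
Write $f=\sum c_hN_h$, and call $h$ an \emph{atom} if $c_h\not\equiv0\pmod p$. Suppose that the least atom $h_0$ is less than $a$. As $B_f(h_0)\ne0$, Lemma~\ref{cube} gives $h_0>K/2$. Hence $K<q$, and from $K^2\ge pq$ we get $K\ge p^2\ge9$.

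If $h_0<K$, let $h$ be an atom less than $K$ that is closest to $2K/3$. Note that $h\ne2K/3$, since $p\nmid h$. If $h_0>K$, let $h=h_0$. In both cases $h<a$ and $B_f(h)\neq0$, and $\|h\|<a$ by Lemma~\ref{div}(i). So $h$ has a partner $\pm ch'$ with $h'$ an atom. In the notation of Lemma~\ref{div}(ii), we have $K\le ce+e'$.

If $h<3K/2$, then $ch'=2K-h$, and so $h<K$ by the choice of $h$. Now $c\ge3$ would give $h'<K/2$, and $c=2$ would give an atom $K-h/2$ closer to $2K/3$. So $c=1$, and
\[K\le(q+1)\Bigl(\frac1h+\frac1{2K-h}\Bigr)<\frac{8(q+1)}{3K}.\]
If $h>3K/2$, then $h'\ge h$ and $c\le2$, so $K\le3(q+1)/h<2(q+1)/K$. Both inequalities contradict $K^2\ge3q$.

Hence all atoms lie in $\{a,b,2a,2b\}$. By (\ref{big}), modulo $p$ the function $f$ is a combination of $1$, $\eta(y\pm1)$ and $\eta(y^2-1)$. Only the last of these has nonzero sum modulo $p$, and it does not occur because $B_f(0)=0$.
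\end{proof}

\begin{lem}\label{dich}
Let $f$ and $\hat f$ be order functions with values in $\Z_{(p)}$. After a suitable change of $f(1)$ and $f(-1)$, the function $f$ has level $K$ for some $K$ with $K^2\ge q$.
\end{lem}
\begin{proof}
Such a change adds an arbitrary combination of $\eta(x\pm1)$ to $\hat f$. Choose it so that $\hat f$ is congruent to a constant $c$ modulo the largest possible divisor $K$ of $q$. The order function $g=(\hat f-c)/K$ has $\hat g=\eta(-1)(q/K)f+\text{const}$. If $K^2<q$, then Lemma~\ref{high} applies to $g$ with level $q/K$. It shows that a further change makes $\hat f$ constant modulo $pK$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd} when $q$ is not a square]
Let $\Gamma_-(S)$ be integral. By Lemmas~\ref{both}, \ref{dich} and \ref{high}, the function $1_S$ is congruent on $X$ to a combination of $1$ and $\eta(x\pm1)$. Averaging over $\pm x$, we get
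\[1_S(x)\equiv c_0+c\,(\eta(x-1)+\eta(-x-1))\pmod p\qquad(x\in X).\]
Each of the four sign patterns of $(\eta(x-1),\eta(x+1))$ occurs at least $(q-5)/4$ times on $X$. So the right-hand side takes three values unless $c\equiv0$. Hence $S=\emptyset$ or $S=X$.
\end{proof}

\subsection{The case where $q$ is a square}

Now let $q=K^2$ with $K\ge5$. Then $q\equiv1\pmod8$ and $\eta(-1)=\eta(2)=1$. For even $i$, put $\pi_\de(i)=\pi_{\de,\,i+(q-\de)/2}$. These are the elements of $\Pi$, with $\pi_+(0)=\pi_-(0)=\St'$ and $\pi_+(a)=\St$. For a function $F$ on $\Pi$, write $F_\de(i)=F(\pi_\de(i))$ and define
\[\phi_\de(\la)=\frac2{q-\de}\sum_{\substack{i\bmod q-\de\\ i\text{ even}}}F_\de(i)\omega(\la)^i,\qquad
f_F(y)=\frac12\sum_{\de=\pm1}\ \sum_{\substack{\la\in U_\de\\ y(\la)=y}}\de\,\phi_\de(\la).\]

For $F=E^S$, equations (\ref{fourier}) and (\ref{eta}) give $\de\phi_\de(\la)=\hat1_S(y(\la))$ for $\la\ne1$. Both sides are unchanged by $\la\mapsto-\la$, so this also holds for $\la=1$, and $f_F=\hat1_S$. If $\Gamma_-(S)$ is integral, we may apply Lemma~\ref{gal} with $z=\la^2$. It shows that $E_\de(i)$ depends only on $\gcd(i,q-\de)$, and that
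\begin{equation}\label{gauss}
E_\de(2\ell^\nu j)\equiv E_\de(2\ell^{\nu-1}j)\pmod{\ell^\nu}\qquad(\ell\text{ prime},\ \nu\ge1).
\end{equation}
For $F=1$ we have $f_F=0$. For the indicator function of $\St$ we have $f_F=\hat1_{\{\pm1\}}/(2a)$.

Suppose that $\cE(q)$ has a nontrivial integral fusion. Its eigenspaces partition $\Pi\setminus\{\St\}$. Let $\Sigma_0$ be the eigenspace containing $\pi_+(2)$, let $\Sigma$ be any other, and let $F$ be the indicator function of $\Sigma$. Then $F$ is a rational combination of $1$, the indicator function of $\St$, and the $E^S$ for the classes $S$ of the fusion. So $F_\de(i)$ depends only on $\gcd(i,q-\de)$, and $f_F$ and $\hat f_F$ are order functions by Lemma~\ref{both}. From the definition, $f_F$ has values in $\Z_{(p)}$, and
\[B_{f_F}(i)=2(F_+(i)-F_-(i))\qquad(i\text{ even}).\]

The change in Lemma~\ref{dich} adds a constant to $B_{f_F}$ on even $i$. This constant is zero, because the value at $i=0$ vanishes both before and after the change. So \emph{the relations of Lemma~\ref{cube}, with $K=\sqrt q$, hold modulo $p$ for $F_+-F_-$ on even $i$.}

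In particular, $F_-(2)=F_+(2)=0$. Hence $F_{-\de}(h)=0$ for every even divisor $h$ of $q-\de$. Applying the relations again, we find for even $i$ that
\begin{align}
&F_\de(i)=0&&\text{if }\gcd(i,q-\de)<K/2,\label{small}\\
&F_+(i)-F_-(i)=F_-(2K-i)-F_+(2K-i)&&\text{if }K/2<i<3K/2.\label{refl}
\end{align}

\begin{lem}
The eigenspace $\Sigma$ does not consist of $\St'$ alone.
\end{lem}
\begin{proof}
Otherwise $f_F=(1+q\eta(y^2-1))/(2ab)$. So Lemma~\ref{dich} applies to $f=\eta(y^2-1)=(N_{2a}-N_{2b})/2$. But $B_f(0)=-2$ and $B_f(2)=0$, and adding a constant cannot make both zero.
\end{proof}

Let $h$ be the least positive even integer such that $F_\de(h)=1$ for some $\de$. Then $h\mid q-\de$, and $K/2<h<a$ by (\ref{small}) and the last lemma.

\begin{lem}\label{c1}
If $h<3K/2$, then $q=49$ and $\Sigma$ contains $\pi_+(4)$ and $\pi_-(10)$.
\end{lem}
\begin{proof}
By (\ref{refl}) we have $h<K$. Choose $h$ and $\de$ anew, with $K/2<h<K$ and $F_\de(h)=1$, such that $h$ is closest to $2K/3$. By (\ref{small}) we still have $q-\de=he$ for an integer $e$, and so $h\neq2K/3$.

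Put $H=2K-h$. Then $F_{-\de}(H)=1$ by (\ref{refl}), so $\gcd(H,q+\de)$ is $H$ or $H/2$ by (\ref{small}). As $H/2$ is closer to $2K/3$ than $h$ is, we get $q+\de=He'$ for an integer $e'$. Since $0<e'<e<2K$, Lemma~\ref{div}(ii) gives $e=e'+K$. Expanding $(2K-H)(e'+K)=K^2-\de$, we find $H=2e'$. Thus
\[H^2=2(K^2+\de),\qquad 5K/4<H<3K/2 .\]
The only solutions with $5\le K<20$ are $(K,\de)=(7,1)$ and $(17,-1)$.

Let $\de=-1$, so that $K\ge17$. Then $\gcd(2h,q+1)=h$ and $\gcd(2h,q-1)=4$, so $F_-(2h)=1$ and $F_+(2h)=0$. As $K<2h<3K/2$, we get $F_+(2K-2h)=1$ from (\ref{refl}). By (\ref{small}), the number $2K-2h=2(H-K)$ divides $q-1$. But $H-K>1$ also divides $H^2-K^2=q-2$, a contradiction.

Let $\de=1$ and $K>20$. In the same way, $F_-(2H)=1$ and $F_+(2H)=0$. Since $H^2\equiv2\pmod p$, we have $p\ge7$. As $5K/2<2H<3K$, the only partner of $2H$ is $2H-6K$, and $\|2H\|<a$. Hence $F_+(6K-2H)=1$. But $3K-H$ divides $9K^2-H^2=7(q-1)+5$, so $\gcd(6K-2H,q-1)\le10$. This contradicts (\ref{small}).

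What remains is $K=7$, $\de=1$, $h=4$, $H=10$.
\end{proof}

\begin{lem}\label{c2}
If $h>3K/2$, then $q=25$, $\de=1$ and $h=8$.
\end{lem}
\begin{proof}
Write $q-\de=he$. If $\|h\|=a$, then $(K,e)=(5,3)$ or $(7,5)$ by Lemma~\ref{div}(i). The first case is the stated one, and the second has $h=10<3K/2$. So assume that $\|h\|<a$.

Consider a partner $\varsigma H$ of $h$, with $\varsigma=\pm1$, $H>0$ and $F_+(H)-F_-(H)=\de'\ne0$. Put $h'=\gcd(H,q-\de')$, and write $H=ch'$ and $q-\de'=h'e'$. Then $h'\ge h\ge(3K+1)/2$ and $H<3h$. Hence $c\le2$ and $e'\le e<2K/3$. Also $e'>c(q-1)/(3h)$, so
\[0\le ce-e'<\frac{c(2q+4)}{3h}\le\frac{8(K^2+2)}{9K+3}<K .\]
By Lemma~\ref{div}(ii), it follows that $\varsigma\de\de'=-1$ and $ce+e'=K$.

Therefore $c=1$ if $2e>K$, and $c=2$ if $2e<K$. So $c$ and $e'$ are determined by $h$, and at most one such partner has $\de'=\de$. As $F_+(h)-F_-(h)=\de$ and $p>2$, the relation of Lemma~\ref{cube} forces a partner with $\de'=-\de$ and $\varsigma=1$. For this partner, $H=h+2Kt$ with $t\ge1$, and the equation $ce+e'=K$ becomes
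\begin{equation}\label{quad}
(h-cK)(H-cK)=c^2K^2-2c\de t .
\end{equation}

From $K\le(c+1)e$ we get $h\le(c+1)(q+1)/K<7K/2$. So the multiple of $K$ nearest to $h$ is $2K$ or $3K$. It must have at least two nonzero digits, since $h$ has a positive partner. This leaves two possibilities.

The first is $p=5$, with $3K=5K-2K$ and $t=2$. Then $h>5K/2$ forces $c=2$. Now (\ref{quad}) gives $h^2\equiv\pm2\pmod5$, which is impossible.

The second is $p=3$, with $2K=3K-K$ and $t=1$. If $c=2$, then $H\ge2h$ gives $h\le2K$, so the left-hand side of (\ref{quad}) is not positive, while the right-hand side is. If $c=1$, then $h^2=2K^2-2\de<9K^2/4$, contrary to $h>3K/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd} when $q$ is a square]
By Lemmas~\ref{c1} and \ref{c2}, only $q=49$ and $q=25$ remain. Take a class $\Gamma_-(S)$ of the fusion whose eigenvalues on $\Sigma$ and $\Sigma_0$ differ, say by $\Delta$. Suppose that both eigenspaces have dimension at least $m$. In a graph of valency $\kappa$ on $v$ vertices, the squares of the restricted eigenvalues add up to $\kappa(v-\kappa)$. Hence
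\begin{equation}\label{norm}
m\Delta^2/2\le v^2/4 .
\end{equation}
Moreover, $\hat1_S$ has level $q$. So $E_+(i)\equiv E_-(i)\pmod p$ for even $|i|<a$, by Lemma~\ref{cube}.

Let $q=49$, so that $v=1176$. Then $\Sigma_0$ contains $\pi_+(2)$ and the ten characters $\pi_-(i)$ with $\gcd(i,50)=2$. The eigenspace $\Sigma$ contains $\pi_+(4)$, $\pi_+(20)$, $\pi_-(10)$ and $\pi_-(20)$. So we may take $m=196$. By (\ref{gauss}), $\Delta$ is divisible by 2 and by 5, and the congruence with $i=4$ gives $7\mid\Delta$. Thus $|\Delta|\ge70$, contradicting (\ref{norm}).

Let $q=25$, so that $v=300$. Every eigenspace other than $\Sigma_0$ contains $\pi_+(8)$, so $\Sigma$ is the only one. Then $\Sigma_0$ contains $\pi_+(4)$, $\pi_-(2)$ and $\pi_-(8)$. So (\ref{gauss}) gives $4\mid\Delta$, and the congruence with $i=8$ gives $5\mid\Delta$. Now consider $\St'=\pi_+(24)=\pi_-(26)$. By (\ref{gauss}), we have $3\mid\Delta$ if it lies in $\Sigma_0$, and $13\mid\Delta$ if it lies in $\Sigma$. Thus $|\Delta|\ge60$, contradicting (\ref{norm}) with $m=26$.
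\end{proof}

\section{The list of strongly regular graphs}

Two values of $q$ are left. The scheme $\cE(5)$ has two classes. The graph $\Gamma_-(\{0\})$ is the Petersen graph, and both it and its complement have restricted eigenvalues $1$ and $-2$. By Corollary~\ref{red}(i), $\Gamma_+(\{0\})$ is strongly regular and $\Gamma_+(\{\pm2\})$ is not. The former has valency 2 and least eigenvalue $-1$, so it is $5K_3$.

Let $q=9$, and write $\F_9=\F_3(\iota)$ with $\iota^2=-1$. The elements $0$, $\pm\iota$ and $\pm1\pm\iota$ of $X$ correspond to $\la$ of order $4$, of order $8$, and of order $5$ or $10$, respectively. Negation interchanges the last two orders. The proof of Lemma~\ref{both} shows that an integral $\Gamma_-(S)$ has $S$ equal to a union of these three sets. Theorem~\ref{eig} gives the following restricted eigenvalues.
\[\begin{array}{c|c|rrr}
S&s&\St'&\pi_{+,2}&\pi_{-,1},\ \pi_{-,3}\\\hline
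\{0\}&1&-3&-1&2\\
\{\pm\iota\}&2&-2&4&-2\\
\{\pm1\pm\iota\}&4&4&-4&-1
\end{array}\]
So only $\Gamma_-(\{\pm\iota\})$ and its complement are strongly regular. The parameters $(36,10,4,2)$ characterize the $6\times6$ grid, see \cite{BVM}. Neither graph has its value of $s$ as a restricted eigenvalue.

Combining these two cases with Corollaries~\ref{red} and \ref{exist} and Theorems~\ref{even} and \ref{odd}, we arrive at the main result.

\begin{teor}\label{main}
Let $q\ge4$ be a prime power. A $\PGL(2,q)$-invariant graph on $\cL_+$ or on $\cL_-$ is strongly regular if and only if it or its complement is one of the following:

(i) the triangular graph $T(q+1)$ on $\cL_+$;

(ii) the graph $\cN_\e(q,u)$ on $\cL_\e$, where $q$ is even and $\F_u$ is a subfield with $2<u<q$;

(iii) for $q=5$, the Petersen graph $\Gamma_-(\{0\})$ or the graph $\Gamma_+(\{0\})=5K_3$;

(iv) for $q=9$, the $6\times6$ grid $\Gamma_-(\{\pm\iota\})$.
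\end{teor}

\noindent\textbf{Remark:} The graphs of \cite[Section 8]{HX} are those in (ii) with $q=u^2$. The group cannot be replaced by $\mathrm{PSL}(2,q)$. There is a strongly regular graph with parameters $(136,63,30,28)$ whose full automorphism group is $\mathrm{PSL}(2,17)$, acting as it does on $\cL_-$; see \cite[\S3]{BNS}.

\end{document}
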